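# The multiplicative anomaly of the zeta determinant for operators on manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed manifold, the zeta determinant of positive elliptic operators is multiplicative up to a local factor (Wodzicki, Friedlander, Kontsevich–Vishik, Okikiolu). We prove the anomaly formula on compact manifolds with boundary. The factors $A_1,A_2$ are parameter-elliptic differential or pseudodifferential boundary problems, of arbitrary orders and with unrelated boundary conditions. When they are sectorial, $\log\det(A_1A_2)-\log\det A_1-\log\det A_2$ is minus a residue of $\log\frac12(1+\mathcal C_1\mathcal C_2)$, where $\mathcal C_j$ is a parameter-dependent Cayley transform of $A_j$. This residue is an interior integral plus a boundary integral, formed from finitely many symbol terms.

For arbitrary spectral cuts, the modulus of the anomaly factor is still local, but its phase need not be. For a factor of order zero, the global part of the determinant is Grubb's basic zeta coefficient. We evaluate the boundary term for the Dirichlet and Robin Laplacians on every surface, and show that a boundary destroys the multiplicativity found by Kontsevich and Vishik in odd dimensions.

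## Introduction

The zeta determinant $\det A=\exp(-\zeta'(A,0))$ of an elliptic operator enters in analytic torsion, Quillen metrics and one-loop partition functions. It is not multiplicative, so in order to calculate with it one must know the *multiplicative anomaly*
$$
\mathcal M(A_1,A_2)=\log\det(A_1A_2)-\log\det A_1-\log\det A_2. \tag{0.1}
$$

For closed manifolds the answer is classical. Wodzicki expressed (0.1) as a noncommutative residue when the factors commute (see [Ka]). The noncommuting case is due to Friedlander [F1], Kontsevich and Vishik [KV] and Okikiolu [O]; see also [OP]. Under positivity, or a similar condition on the spectral cuts, the anomaly is *local*: it is the integral of a density calculated pointwise from finitely many homogeneous symbol terms. There are two companion results. The anomaly vanishes for positive differential operators in odd dimensions [KV], and $\operatorname{ord}(A)\,\zeta(A,0)$ is additive on products [Sc].

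On a manifold with boundary, the natural factors are realizations of elliptic problems in the Boutet de Monvel calculus [B], [G1]. The question of the anomaly in the presence of a boundary is raised for example in [EVZ]. On an interval the determinants can be calculated explicitly [BFK2]. In higher dimensions, one knows the effect of changing the boundary condition for a fixed differential operator [Fo], [BFK1]. We know of no anomaly formula for general pairs of boundary problems.

The closest result is Grubb's determination [G4] of the basic zeta coefficient $C_0(B,A)$, the constant term at $s=0$ of $\operatorname{Tr}(BA^{-s})$. When $A_1$ varies with a fixed domain, the derivative of (0.1) is
$$
C_0(\dot A_1A_1^{-1},A_1A_2)-C_0(\dot A_1A_1^{-1},A_1).
$$
For differential problems of even order this is local, by the defect formula in [G4]. The difficulty lies in integrating it. On a closed manifold one deforms $A_1$ into a power of $A_2$. Powers and logarithms of boundary problems, however, leave the calculus [GG], and a deformation inside the calculus changes neither the order of the operator nor the orders of its boundary conditions.

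In this paper we find the anomaly without deforming the factors. For sectorial problems of orders $m_1,m_2$ the result is
$$
\mathcal M(A_1,A_2)=-\varrho\Bigl(\log\frac{1+\mathcal C_1\mathcal C_2}{2}\Bigr),\qquad
\mathcal C_j=(A_j-\mu^{m_j})(A_j+\mu^{m_j})^{-1}, \tag{0.2}
$$
where $\varrho$ is an explicit local functional on $\mu$-dependent operators. The Cayley transforms are bounded, so they can be multiplied whatever the orders and domains of the $A_j$ are, and they belong to Grubb's parameter-dependent calculus.

We also prove the additivity of $\operatorname{ord}(A)\,\zeta(A,0)$. For arbitrary spectral cuts we give a local formula for the real part of (0.1). Two examples mark the limits of the theory: for incompatible cuts the imaginary part is not local, and for spectral boundary conditions even the real part is not.

The proof uses three known ideas.

- Parameter-dependent operators have a trace modulo polynomials, as in Melrose [M] and Lesch and Pflaum [LP].
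- The zeta determinant is a constant term in the asymptotics of a canonical product, as in Voros [V], Friedlander [F2] and [BFK1].
- Grubb's condition of positive regularity makes certain constant terms local [G1], [G3], [G4].

The new step is the factorization (3.4), which brings these ideas to bear on the product $A_1A_2$.

### Plan of the paper

Section 1 states the main theorems and the facts we use from the parameter-dependent calculus. Section 2 constructs a multiplicative parametric determinant and gives a criterion for its constant term to be local. Section 3 identifies zeta determinants, and then the anomaly, with such constant terms. Section 4 proves the main theorems. Section 5 treats factors of order zero. Section 6 contains the extension to problems without a spectral cut, explicit formulas, and the counterexamples. Two integrals are evaluated in the Appendix.

## 1. Presentation of the problem and notation

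Let $X$ be a compact $n$-dimensional $C^\infty$ manifold with a smooth positive density, let $X'$ be its boundary, and let $E$ be a hermitian vector bundle over $X$. The boundary may be empty; if it is not, we take $n\ge2$. Put $H=L_2(X,E)$.

A *realization of order* $m\in\{1,2,\dots\}$ is an operator $A=(P+G)_T$, acting like $P_++G$ on $\{u\in H^m(X,E)\mid Tu=0\}$. Here, as in [G1, Sect. 3.3]:

- $P$ is a classical pseudodifferential operator ($\psi$do) of order $m$ with the transmission property, and $P_+$ is its truncation to $X$;
- $G$ is a singular Green operator (s.g.o.) of order $m$ and class $\le m$;
- $T$ is a normal system of trace operators.

The reader may keep in mind the case where $G=0$ and $P,T$ are differential.

Two kinds of *models* are attached to $A$. The interior models are the values of the strictly homogeneous principal symbol, for $\xi\in\mathbb R^n$. The boundary models are the strictly homogeneous principal boundary symbol realizations in $L_2(\mathbb R_+)^{\dim E}$, for $\xi'\in\mathbb R^{n-1}$, including the limit operator at $\xi'=0$. We denote a model of $A$ by $a$. Models of several operators are always taken at the same point.

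**Definition 1.1.** A realization $A$ of order $m$ is *admissible* if it has no eigenvalue in $]-\infty,0]$, and $a+\mu^m$ is bijective for every model $a$ whenever $\mu\ge0$ and $(\xi,\mu)\ne0$, resp. $(\xi',\mu)\ne0$.

An operator $a$ in a Hilbert space is *sectorial* if $|\operatorname{Im}(au,u)|\le C\operatorname{Re}(au,u)$ on its domain, for some $C>0$.

The condition on the models is parameter-ellipticity on $\mathbb R_-$ [G1, Def. 3.3.1]. For differential problems it is Agmon's condition. The models are sectorial, for example, for strongly elliptic Dirichlet problems and for Laplace-type operators with Robin conditions.

If $A$ has eigenvalues $\lambda_j$, repeated according to algebraic multiplicity, we set
$$
\zeta(A,s)=\sum_j\lambda_j^{-s},\qquad \log\det A=-\zeta'(A,0), \tag{1.1}
$$
using the principal branch and meromorphic continuation from large $\operatorname{Re}s$. A product $A_1A_2$ has its natural domain $\{u\in D(A_2)\mid A_2u\in D(A_1)\}$, so it is subject to both boundary conditions.

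We now state what is needed from the parameter-dependent calculus. For integers $d\le0$, let $\mathcal B^d$ consist of the polyhomogeneous families
$$
Q(\mu)=P_{\mu,+}+G_\mu,\qquad \mu\ge0,
$$
of order $d$ and class $0$ in the sense of [G1], where $P_\mu$ has regularity $1$ and $G_\mu$ has regularity $\frac12$. Negligible families, whose homogeneous symbol terms all vanish, are included. We say that $Q$ is *pointwise invertible* if $Q(\mu)$ is invertible in $H$ for every $\mu\ge0$.

**(B1)** ([G1, Sects. 2.4–2.8].) One has
$$
\mathcal B^d\mathcal B^{d'}\subset\mathcal B^{d+d'},\qquad \partial_\mu\mathcal B^d\subset\mathcal B^{d-1},\qquad \mu\mathcal B^{d-1}\subset\mathcal B^d,\qquad (\mathcal B^0)^*=\mathcal B^0 .
$$
Elements of $\mathcal B^d$ are smooth families of bounded operators $H\to H^{-d}(X,E)$. Those of $\mathcal B^0$ are uniformly bounded in $H$.

The *models* of $Q\in\mathcal B^0$ are its strictly homogeneous principal interior and boundary symbols. They extend norm continuously to $\xi=0$, resp. $\xi'=0$, when $\mu>0$, and they respect products and adjoints. A boundary model is a Wiener–Hopf operator, with the interior model as its symbol, plus a Hilbert–Schmidt operator.

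**(B2)** ([G1, Th. 3.3.2, Prop. 2.3.14 and Sect. 2.7].) If $A$ is admissible of order $m$, then $(A+\mu^m)^{-1}\in\mathcal B^{-m}$, with principal symbols $(a+\mu^m)^{-1}$. If moreover $L$ is a $\mu$-independent Boutet de Monvel operator of order and class $0$, then $LA(A+\mu^m)^{-1}\in\mathcal B^0$.

**(B3)** ([G1, Sect. 3.2].) Call $U\in\mathcal B^0$ *parameter-elliptic* if all its models are invertible. Then $U$ has a parametrix $V\in\mathcal B^0$ that equals $U^{-1}$ for large $\mu$. A smooth parameter $t\in[0,1]$ can be carried through the construction, like an additional $x$-variable.

On a compact $\mu$-interval where $U$ is invertible, $U^{-1}-V$ is a smooth family of smoothing operators, so one can arrange that $V=U^{-1}$ there too. In particular, $U^{-1}\in\mathcal B^0$ if $U$ is parameter-elliptic and pointwise invertible.

**(B4)** ([G1, Sect. 2.1], [G3, Lemma 3.4].) Let $Q\in\mathcal B^0$ be supported in a coordinate patch. Let $p(x,\xi,\mu)$ be its $\psi$do symbol, let $\tilde g$ be its singular Green symbol-kernel, and let
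$$
s(x',\xi',\mu)=\int_0^\infty\tilde g(x',x_n,x_n,\xi',\mu)\,dx_n
$$
be the normal trace. Then $p$ and $s$ are symbols of order $0$ and regularity $\delta=\frac14$, in $k=n$ resp. $k=n-1$ covariables.

For a symbol $q(\xi,\mu)$, $\xi\in\mathbb R^k$, this means the following. There are terms $q_{-j}$, homogeneous of degree $-j$ in $(\xi,\mu)$ for $|\xi|\ge1$, such that
$$
\Bigl|\partial_\xi^\beta\partial_\mu^l\Bigl(q-\sum_{j<J}q_{-j}\Bigr)\Bigr|\le C
\begin{cases}
\langle\xi,\mu\rangle^{-l},&J=|\beta|=0,\\
\langle\xi\rangle^{\delta-J-|\beta|}\langle\xi,\mu\rangle^{-\delta-l},&J+|\beta|\ge1,
\end{cases} \tag{1.2}
$$
uniformly in the base variable. The strictly homogeneous extension of $q_{-j}$ to $\xi\neq0$ is denoted $q^h_{-j}$.

For differential problems the resolvent has infinite regularity, and its construction goes back to Seeley [Se].

For $Q\in\mathcal B^0$ with $Q(0)=0$, define the *parametric residue*
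$$
\varrho(Q)=\int_X\int_{\mathbb R^n}\operatorname{tr}p^h_{-n}(x,\xi,1)\,\frac{d\xi\,dx}{(2\pi)^n}
+\int_{X'}\int_{\mathbb R^{n-1}}\operatorname{tr}s^h_{1-n}(x',\xi',1)\,\frac{d\xi'\,dx'}{(2\pi)^{n-1}}, \tag{1.3}
$$
calculated in local coordinates with a partition of unity. Theorem 2.2 will show that the integrals converge absolutely and that $\varrho(Q)$ is independent of the choices. The functional is local, since it involves one homogeneous term in the interior and one at the boundary.

Suppose that $U\in\mathcal B^0$, that $U(0)=1$, and that $U_t=1-t+tU$ is parameter-elliptic for $0\le t\le1$. With parametrices $V_t$ of $U_t$ we put
$$
\log U=\int_0^1V_t(U-1)\,dt\in\mathcal B^0 . \tag{1.4}
$$
This is the operator logarithm for large $\mu$, and it vanishes at $\mu=0$. Its symbols are obtained from those of $U$ by the usual local rules, so $\varrho(\log U)$ is well defined and local.

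Let $A_1,A_2$ be admissible of orders $m_1,m_2$. Put $m=m_1+m_2$ and
$$
\alpha_j=\mu^{m_j}(A_j+\mu^{m_j})^{-1}\in\mathcal B^0,\qquad \mathcal C_j=1-2\alpha_j. \tag{1.5}
$$
For $|\omega|=1$ define
$$
U_\omega=(1-\alpha_1)(1-\alpha_2)+\omega\,\alpha_1\alpha_2\in\mathcal B^0. \tag{1.6}
$$
Then $U_\omega(0)=1$, and for $\omega=1$ the family equals $\frac12(1+\mathcal C_1\mathcal C_2)$.

Our main results are the next two theorems.

**Theorem 1.2.** *Let $A_1,A_2$ be admissible with sectorial models, and assume that $A_1A_2$ has no negative eigenvalue. Then $\zeta(A_1A_2,s)$ is regular at $s=0$, and*
$$
m\,\zeta(A_1A_2,0)=m_1\zeta(A_1,0)+m_2\zeta(A_2,0). \tag{1.7}
$$
*The logarithm (1.4) of $\frac12(1+\mathcal C_1\mathcal C_2)$ is defined, and*
$$
\mathcal M(A_1,A_2)\equiv-\varrho\bigl(\log\tfrac12(1+\mathcal C_1\mathcal C_2)\bigr)\pmod{2\pi i}. \tag{1.8}
$$
*If $A_1$ and $A_2$ are themselves sectorial, the assumption on the eigenvalues is automatic and (1.8) is an equality.*

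**Theorem 1.3.** *Let $A_1,A_2$ be admissible and let $|\omega|=1$. Assume that for all $\mu>0$, the operator $a_1a_2+\omega\mu^m$ is bijective for all models, and $A_1A_2+\omega\mu^m$ is injective. Then $\zeta(\bar\omega A_1A_2,s)$ is regular at $s=0$, and*
$$
\mathcal M_\omega=\log\det(\bar\omega A_1A_2)-\log\det A_1-\log\det A_2
$$
*has the following properties.*

$1^\circ$ *Its real part is local:* $\operatorname{Re}\mathcal M_\omega=-\frac12\varrho\bigl(\log(U_\omega^*U_\omega)\bigr)$.

$2^\circ$ *The number $\exp\mathcal M_\omega$ is determined by the first $n+1$ homogeneous terms in the symbols of the two boundary problems.*

Rotating an operator and its spectral cut by an angle $\phi$ adds $i\phi\,\zeta(A,0)$ to $\log\det A$, and this term is local. So Theorem 1.3 covers every choice of Agmon rays for the three operators, with no relation assumed between the rays.

## 2. A parametric determinant and its local constant

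Let $\mathcal S$ be the set of smooth functions $Q\colon[0,\infty[\,\to\mathcal L(H)$ such that, for each $k\ge1$, the derivative $Q^{(k)}$ is continuous with values in the Schatten class of exponent $\max\{1,(n+1)/k\}$. By Hölder's inequality for Schatten classes [Si], $\mathcal S$ is an algebra. It is closed under adjoints, $\mu\partial_\mu$, exponentials, and inversion of pointwise invertible elements.

The embedding $H^k(X,E)\subset H$ has singular values $O(j^{-k/n})$, so $\mathcal B^0\subset\mathcal S$ by (B1). The constant functions also belong to $\mathcal S$, and so does $1+\mu^mK$ when $K$ has singular values $O(j^{-m/n})$.

For $Q\in\mathcal S$ define
$$
\tau(Q)(\mu)=\operatorname{Tr}\Bigl(Q(\mu)-\sum_{l=0}^n\frac{\mu^l}{l!}Q^{(l)}(0)\Bigr)
=\int_0^\mu\frac{(\mu-r)^n}{n!}\operatorname{Tr}Q^{(n+1)}(r)\,dr. \tag{2.1}
$$
This is a normalized version of the parametric trace of [M], [LP]. It is $O(\mu^{n+1})$ at $0$, and it vanishes on polynomials of degree $\le n$.

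**Lemma 2.1.** *One has*
$$
\tau(Q_1Q_2)=\tau(Q_2Q_1),\qquad \tau(\mu\partial_\mu Q)=\mu\partial_\mu\tau(Q),\qquad \tau(Q^*)=\overline{\tau(Q)}.
$$

*Proof.* The derivative of order $n+1$ of $[Q_1,Q_2]$ is a linear combination of the commutators $[Q_1^{(k)},Q_2^{(n+1-k)}]$. In each of them the two factors lie in Schatten classes with conjugate exponents, so the trace is zero. The second formula holds because $\mu\partial_\mu$ commutes with Taylor truncation. The third is clear. ∎

We say that a function $f$ *has an expansion* if
$$
f(\mu)=\sum_{l=0}^n\mu^l(c_l+c_l'\log\mu)+O(\mu^{-1/4})\qquad\text{for }\mu\to\infty. \tag{2.2}
$$
We then write $l_0(f)=c_0$ and $l_0'(f)=c_0'$.

**Theorem 2.2.** *For $Q\in\mathcal B^0$, the function $\tau(Q)$ has an expansion. If $Q(0)=0$, then*
$$
l_0'(\tau(Q))=0,\qquad l_0(\tau(Q))=\varrho(Q). \tag{2.3}
$$

*Proof.* Take a partition of unity $\{\psi_i\}$, and cutoff functions $\varphi_i$ equal to $1$ near $\operatorname{supp}\psi_i$. Lemma 2.1 gives $\tau(Q)=\sum_i\tau(\psi_iQ\varphi_i)$, so we may work in a coordinate patch.

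For fixed $\mu$, the Taylor remainder in (2.1) has order $\le-n-1$. Its trace is therefore the integral of its $\psi$do symbol plus the integral of the normal trace of its s.g.o. symbol-kernel. Thus it suffices to study
$$
f(\mu)=\int_{\mathbb R^k}\Bigl(q(\xi,\mu)-\sum_{l=0}^n\frac{\mu^l}{l!}\partial_\mu^lq(\xi,0)\Bigr)d\xi
$$
for a scalar symbol satisfying (1.2), with $1\le k\le n$. All estimates will be uniform in the base variable.

The remainder $r=q-\sum_{j\le k}q_{-j}$ is $O(\langle\xi\rangle^{\delta-k-1}\mu^{-\delta})$, and its Taylor coefficients are integrable. It contributes $O(\mu^{-\delta})$ and a polynomial whose constant term is $-\int r(\xi,0)\,d\xi$.

Next let $0\le j\le k$. We claim that
$$
\int_{|\xi|\le1}|q_{-j}-q^h_{-j}|\,d\xi=O(\mu^{-\delta}). \tag{2.4}
$$
For $j\ge1$, the estimates (1.2) and homogeneity bound both functions by $C|\xi|^{\delta-j}\mu^{-\delta}$, which is integrable on the unit ball. For $j=0$, the two functions agree on $|\xi|=1$, and their gradients are bounded by $C|\xi|^{\delta-1}\mu^{-\delta}$. Radial integration then gives (2.4).

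The Taylor terms of $q_{-j}$, integrated over $|\xi|\le1$, contribute a polynomial with constant term $-\int_{|\xi|\le1}q_{-j}(\xi,0)\,d\xi$. What remains is
$$
f_j(\mu)=\int_{\mathbb R^k}\Bigl(q^h_{-j}(\xi,\mu)-1_{\{|\xi|\ge1\}}\sum_{l=0}^n\frac{\mu^l}{l!}\partial_\mu^lq^h_{-j}(\xi,0)\Bigr)d\xi. \tag{2.5}
$$
If $1_{\{|\xi|\ge1\}}$ is replaced by $1_{\{|\xi|\ge\mu\}}$, scaling shows that the integral is a constant times $\mu^{k-j}$. The replacement changes the integral by a linear combination of the functions
$$
\mu^l\int_1^\mu t^{k-1-j-l}\,dt .
$$
Each of these is a combination of $\mu^l$ and $\mu^{k-j}$ or, when $l=k-j$, equals $\mu^{k-j}\log\mu$. This proves the existence of the expansion.

Now assume $Q(0)=0$. An s.g.o. is smoothing in the interior, so the homogeneous terms of $p$ vanish at $\mu=0$. Hence both $P_{0,+}$ and $G_0=-P_{0,+}$ are smoothing. Thus $q^h_{-j}(\xi,0)=0$ for all $j$, and the terms with $l=0$ in (2.5) are absent. Consequently $f_j$ contains neither a constant nor $\log\mu$ when $j<k$.

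For $j=k$, the function $q^h_{-k}(\xi,1)$ is $O(|\xi|^{\delta-k})$ at $0$. It is $O(|\xi|^{-k-1})$ at infinity, by the estimate of $\partial_\mu q^h_{-k}$ and the vanishing at $\mu=0$. The terms in (2.5) can therefore be integrated separately, and
$$
f_k(\mu)=\int_{\mathbb R^k}q^h_{-k}(\xi,1)\,d\xi+\text{a polynomial without constant term}.
$$
The other constants found above add up to $-\int q(\xi,0)\,d\xi$. After integration over $X$ and $X'$ they give $-\operatorname{Tr}Q(0)=0$. This proves (2.3). ∎

For pointwise invertible $U\in\mathcal S$, write $U'=\partial_\mu U$ and define $F_U$ by
$$
\mu\partial_\mu F_U=\tau(\mu U^{-1}U'),\qquad F_U(0)=0. \tag{2.6}
$$
This is the logarithm of the determinant associated with the trace $\tau$, in the manner of de la Harpe and Skandalis [HS]. A dot will denote differentiation in $t$.

**Proposition 2.3.** *Let all families be pointwise invertible elements of $\mathcal S$.*

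$1^\circ$ *One has $F_{UV}=F_U+F_V$ and $F_{U^*}=\overline{F_U}$. If $U$ is constant, then $F_U=0$.*

$2^\circ$ *For a smooth path $U_t$, one has $\partial_tF_{U_t}=\tau(U_t^{-1}\dot U_t)$.*

$3^\circ$ *If $U\in\mathcal B^0$ is parameter-elliptic, then $F_U$ has an expansion, and $l_0'(F_U)=\varrho(\mu U^{-1}U')$.*

*Proof.* Statement $1^\circ$ follows from Lemma 2.1 and
$$
(UV)^{-1}(UV)'=V^{-1}(U^{-1}U')V+V^{-1}V'.
$$
For $2^\circ$, apply Lemma 2.1 to
$$
\partial_t(\mu U^{-1}U')-\mu\partial_\mu(U^{-1}\dot U)=[\mu U^{-1}U',\,U^{-1}\dot U],
$$
and use that both sides of the asserted formula vanish at $\mu=0$.

In $3^\circ$, the family $\mu U^{-1}U'$ belongs to $\mathcal B^0$ and vanishes at $0$. Divide the expansion given by Theorem 2.2 by $\mu$, and integrate. ∎

The constant $l_0(F_U)$ arises as a constant of integration, and in general it is not local. Up to normalization it is an eta invariant of the kind introduced in [M]. The next result is our criterion for locality.

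**Proposition 2.4.** *Let $U_t\in\mathcal B^0$, $0\le t\le1$, be a smooth path of parameter-elliptic families with $U_t(0)=1$ and parametrices $V_t$. Assume that the two endpoints are pointwise invertible. Then $l_0'(F_{U_1})=l_0'(F_{U_0})$, and*
$$
l_0(F_{U_1})-l_0(F_{U_0})\equiv\varrho\Bigl(\int_0^1V_t\dot U_t\,dt\Bigr)\pmod{2\pi i}. \tag{2.7}
$$
*Equality holds if every $U_t$ is pointwise invertible.*

*Proof.* In the pointwise invertible case take $V_t=U_t^{-1}$, integrate Proposition 2.3 $2^\circ$, and apply Theorem 2.2.

For the general case we express $e^{F_U}$ as a Fredholm determinant. Given $U\in\mathcal S$ with $U(0)=1$, let $\Theta$ be the Taylor polynomial of degree $n$ of $\log U$ at $\mu=0$. Then $Z=Ue^{-\Theta}\in\mathcal S$ has Taylor polynomial $1$, so $Z(\mu)-1$ is trace class. Put
$$
D_U(\mu)=\det Z(\mu).
$$

Consider a smooth path $U_t$, and a value of $\mu$ where every $U_t(\mu)$ is invertible. Let $V_t\in\mathcal S$ agree with $U_t^{-1}$ at this value and near $0$. The family $Y=e^{\Theta}V\dot Z$ has vanishing Taylor polynomial. Moreover, $\tau(Y)(\mu)$ depends only on $Y(\mu)$ and the germ of $Y$ at $0$. Hence
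$$
\partial_t\log D_{U_t}(\mu)=\tau(Y)(\mu)=\tau(e^\Theta V\dot Ue^{-\Theta})(\mu)+\tau(e^\Theta\partial_te^{-\Theta})(\mu).
$$
By Duhamel's formula and Lemma 2.1, the last term equals $-\tau(\dot\Theta)(\mu)=0$. Thus
$$
\partial_t\log D_{U_t}(\mu)=\tau(V_t\dot U_t)(\mu). \tag{2.8}
$$
If $U$ is pointwise invertible, we can apply (2.8) to the path $U(t\mu)$. Comparison with (2.6) gives $D_U=e^{F_U}$.

Return to the given path. By (B3), we can choose $V_t=U_t^{-1}$ near $0$ and for $\mu\ge\mu_0$, with $\mu_0$ independent of $t$. This does not change the right-hand side of (2.7). By (2.8), the continuous function
$$
F_{U_1}-F_{U_0}-\tau\Bigl(\int_0^1V_t\dot U_t\,dt\Bigr)
$$
takes values in $2\pi i\mathbb Z$ for $\mu\ge\mu_0$. It is therefore constant there, and Theorem 2.2 completes the proof. ∎

## 3. The constant coming from $1+\mu^mA^{-1}$

The following relation between zeta determinants and canonical products is well known, cf. [V], [F2]. We include the proof in the form needed here.

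**Proposition 3.1.** *Let $K$ have singular values $O(j^{-m/n})$, and assume that its nonzero eigenvalues $\lambda_j^{-1}$ avoid a sector around $\mathbb R_-$. Suppose that $F=F_{1+\mu^mK}$ has an expansion. Then $\zeta(s)=\sum_j\lambda_j^{-s}$ extends meromorphically to $\operatorname{Re}s>-\frac1{4m}$ and is regular at $0$, with*
$$
m\,\zeta(0)=l_0'(F),\qquad \zeta'(0)=l_0(F). \tag{3.1}
$$

*Proof.* Let $N$ be the least integer larger than $n/m$. Let $e(z)$ be $\log(1+z)$ minus its Taylor polynomial of degree $N-1$, so that
$$
ze'(z)=\frac{(-1)^{N-1}z^N}{1+z}.
$$
Lidskii's theorem and (2.6) give $F(\mu)=\sum_je(\mu^m/\lambda_j)$. Weyl's inequality gives $|\lambda_j|\ge cj^{m/n}$; see [Si] for both results.

For $N-1<\operatorname{Re}s<N$, an integration by parts shows that
$$
\int_0^\infty z^{-s-1}e(z)\,dz=\frac{\pi}{s\sin\pi s}.
$$
Rotating the contour and summing over $j$, we obtain for $n/m<\operatorname{Re}s<N$
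$$
\zeta(s)=\frac{ms\sin\pi s}{\pi}\int_0^\infty\mu^{-ms-1}F(\mu)\,d\mu. \tag{3.2}
$$
The integral over $[0,1]$ is holomorphic for $\operatorname{Re}s<N$. By (2.2), the integral over $[1,\infty[$ continues meromorphically to $\operatorname{Re}s>-\frac1{4m}$. Its polar part at $0$ is
$$
\frac{l_0'(F)}{m^2s^2}+\frac{l_0(F)}{ms}.
$$
This gives (3.1). ∎

Let $A$ be admissible of order $m$, and put $\alpha=\mu^m(A+\mu^m)^{-1}$. The resolvent bound in (B2) keeps the eigenvalues out of a sector around $\mathbb R_-$. For $U=1+\mu^mA^{-1}$ we have $\mu U^{-1}U'=m\alpha\in\mathcal B^0$. Theorem 2.2 therefore shows that $F_U$ has an expansion. So Proposition 3.1 applies, and in particular
$$
\zeta(A,0)=\varrho(\alpha). \tag{3.3}
$$

We now pass to products.

**Proposition 3.2.** *Let $A_1,A_2$ be admissible, and suppose that $U=U_\omega$ is parameter-elliptic and pointwise invertible. Then $\zeta(\bar\omega A_1A_2,s)$ is regular at $0$, and*
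$$
\mathcal M_\omega=-l_0(F_U),\qquad
m\,\zeta(\bar\omega A_1A_2,0)-m_1\zeta(A_1,0)-m_2\zeta(A_2,0)=l_0'(F_U).
$$

*Proof.* We have
$$
1-\alpha_j=(1+\mu^{m_j}A_j^{-1})^{-1},\qquad \alpha_j=\mu^{m_j}A_j^{-1}(1-\alpha_j),
$$
and the factors in the last product commute. Therefore
$$
U=(1+\mu^{m_1}A_1^{-1})^{-1}\,\bigl(1+\omega\mu^mA_1^{-1}A_2^{-1}\bigr)\,(1+\mu^{m_2}A_2^{-1})^{-1}. \tag{3.4}
$$
All three factors are bounded and belong to $\mathcal S$. It follows from (3.4) that
$$
(A_1A_2+\omega\mu^m)^{-1}=(A_2+\mu^{m_2})^{-1}U^{-1}(A_1+\mu^{m_1})^{-1}.
$$
This is $O(\mu^{-m})$, so the eigenvalues of $\bar\omega A_1A_2$ avoid a sector around $\mathbb R_-$.

The operator $K=\omega A_1^{-1}A_2^{-1}$ has singular values $O(j^{-m/n})$. It has the same nonzero eigenvalues, with multiplicities, as $\omega A_2^{-1}A_1^{-1}=(\bar\omega A_1A_2)^{-1}$. By (3.4) and Proposition 2.3 $1^\circ$,
$$
F_{1+\mu^mK}=F_U+F_{1+\mu^{m_1}A_1^{-1}}+F_{1+\mu^{m_2}A_2^{-1}}.
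$$
Each term on the right has an expansion. Apply Proposition 3.1 to $K$, $A_1^{-1}$ and $A_2^{-1}$. ∎

## 4. The constant coming from $U_\omega$

It remains to verify the hypotheses of Propositions 3.2 and 2.4. One lemma serves for the interior models, the boundary models and the operators themselves.

**Lemma 4.1.** *Let $a_1,a_2$ be closed, densely defined operators in a Hilbert space. Let $\mu>0$, and assume that the operators $a_j+\mu^{m_j}$ are bijective. Form $\alpha_j$ and $u$ from $a_1,a_2$ as in (1.5) and (1.6).*

$1^\circ$ *The operator $u$ is injective if and only if $a_1a_2+\omega\mu^m$ is injective. If the latter is bijective and $u$ is Fredholm, then $u$ is invertible.*

$2^\circ$ *If $\omega=1$ and $a_1,a_2$ are sectorial, then $\operatorname{Re}u\ge0$ and $u$ is injective.*

*Proof.* $1^\circ$. For $w\in D(a_2)$,
$$
u(a_2+\mu^{m_2})w=a_2w-\alpha_1(a_2w-\omega\mu^{m_2}w). \tag{4.1}
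$$
If this vanishes, then $a_2w$ lies in the range of $\alpha_1$, so $w\in D(a_1a_2)$. For $w\in D(a_1a_2)$, the right-hand side of (4.1) equals
$$
(a_1+\mu^{m_1})^{-1}(a_1a_2+\omega\mu^m)w.
$$
This identifies the two kernels. It also shows that, when $a_1a_2+\omega\mu^m$ is surjective, the range of $u$ contains the dense subspace $D(a_1)$. The last assertion in $1^\circ$ follows.

$2^\circ$. The Cayley transforms $1-2\alpha_j$ are contractions, since
$$
\|(a_j+\mu^{m_j})w\|^2-\|(a_j-\mu^{m_j})w\|^2=4\mu^{m_j}\operatorname{Re}(a_jw,w)\ge0.
$$
As $u=\frac12\bigl(1+(1-2\alpha_1)(1-2\alpha_2)\bigr)$, we get $\operatorname{Re}u\ge0$.

Suppose $a_1a_2w+\mu^mw=0$. Taking the scalar product with $a_2w$ gives
$$
\operatorname{Re}(a_1a_2w,a_2w)+\mu^m\operatorname{Re}(w,a_2w)=0.
$$
Both terms are nonnegative, so $\operatorname{Re}(a_2w,w)=0$. The Cauchy–Schwarz inequality for sectorial forms reads
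$$
|(a_2w,v)|^2\le C'\operatorname{Re}(a_2w,w)\operatorname{Re}(a_2v,v),\qquad v\in D(a_2).
$$
It implies $a_2w=0$, and hence $w=0$. By $1^\circ$, $u$ is injective. ∎

Two observations will be used in both of the following proofs. First, $U_\omega(\mu)-1$ is compact, so $U_\omega(\mu)$ is invertible whenever it is injective. Second, a boundary model is Fredholm as soon as the interior models are invertible, by its Wiener–Hopf form in (B1).

*Proof of Theorem 1.2.* Let $U=\frac12(1+\mathcal C_1\mathcal C_2)$ and $U_t=1-t+tU$. At $\mu=0$, all models of $U_t$ equal $1$. For $\mu>0$, Lemma 4.1 $2^\circ$ shows that the models $u_t$ are invertible for $t<1$ and injective for $t=1$.

The interior models are matrices, so they are invertible for all $t\in[0,1]$. The boundary models then form a path of Fredholm operators starting at $1$. They have index zero, so they too are invertible at $t=1$. Thus every $U_t$ is parameter-elliptic.

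Since $A_1A_2$ has no negative eigenvalue, Lemma 4.1 $1^\circ$ shows that $U$ is pointwise invertible. Proposition 2.4 and (1.4) now give
$$
l_0'(F_U)=0,\qquad l_0(F_U)\equiv\varrho(\log U)\pmod{2\pi i}.
$$
By Proposition 3.2, these are (1.7) and (1.8).

If $A_1,A_2$ are sectorial, Lemma 4.1 $2^\circ$ applies to them as well. Then every $U_t$ is pointwise invertible, $A_1A_2$ has no negative eigenvalue, and the congruence is an equality. ∎

*Proof of Theorem 1.3.* Apply Lemma 4.1 $1^\circ$ successively to the interior models, the boundary models and the operators. It shows that $U=U_\omega$ is parameter-elliptic and pointwise invertible. So Proposition 3.2 applies, and $\mathcal M_\omega=-l_0(F_U)$.

By Proposition 2.3 $1^\circ$, we have $2\operatorname{Re}F_U=F_{U^*U}$. For $0\le t\le1$, the operators $1-t+tU^*U$ and their models are positive and invertible. Proposition 2.4 therefore gives
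$$
l_0(F_{U^*U})=\varrho(\log U^*U),
$$
which proves $1^\circ$.

For $2^\circ$, let $\widetilde U$ come from a second pair of problems with the same first $n+1$ symbol terms. The first $n+1$ symbol terms of $\widetilde U-U$ then vanish. The segment from $U$ to $\widetilde U$ is parameter-elliptic, and the residue in (2.7) is zero. Hence $l_0(F_{\widetilde U})\equiv l_0(F_U)$ modulo $2\pi i$. ∎

## 5. The constant coming from a factor of order zero

An operator $B$ of order zero has no zeta determinant of its own, and $\det(BA)/\det A$ is not local. We show that its global part is the basic zeta coefficient of $\log B$. For determinants of zero-order operators on closed manifolds, see [KV], [FG].

**Theorem 5.1.** *Let $A$ be admissible of order $m$, and assume that $A$ and its models are sectorial. Let $B$ be a Boutet de Monvel operator of order and class $0$. Assume that $\operatorname{Re}B\ge c>0$, and that its principal interior and boundary symbols satisfy the same inequality. Put*
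$$
\alpha=\mu^m(A+\mu^m)^{-1},\qquad W=B(1-\alpha)+\alpha .
$$
*Then $\zeta(BA,s)$ is regular at $0$, and*
$$
\log\det(BA)-\log\det A=C_0(\log B,A)-\varrho\bigl(\log W-(\log B)(1-\alpha)\bigr). \tag{5.1}
$$

*Proof.* The operators $B_t=1-t+tB$ are elliptic and invertible. Hence
$$
L=\log B=\int_0^1B_t^{-1}(B-1)\,dt
$$
belongs to the calculus, with order and class $0$. By (B2), $L(1-\alpha)\in\mathcal B^0$, and also
$$
W_t=1+t(B-1)(1-\alpha)=B_t(A+\mu^mB_t^{-1})(A+\mu^m)^{-1}\in\mathcal B^0 .
$$

The operator $A$ is maximal accretive, and $\operatorname{Re}B_t^{-1}\ge c'>0$. So $A+\mu^mB_t^{-1}$ has an inverse of norm at most $(c'\mu^m)^{-1}$ for $\mu>0$. It follows that
$$
W_t^{-1}=\bigl(1+\mu^m(1-B_t^{-1})(A+\mu^mB_t^{-1})^{-1}\bigr)B_t^{-1}
$$
is uniformly bounded. At $\mu=0$ we simply have $W_t=B_t$.

The same estimates hold for the models with $\xi\ne0$, resp. $\xi'\ne0$. By norm continuity they extend to $\xi=0$, resp. $\xi'=0$. Thus every $W_t$ is parameter-elliptic and pointwise invertible. Consequently $\log W=\int_0^1W_t^{-1}\dot W_t\,dt$ belongs to $\mathcal B^0$, and Proposition 2.3 $2^\circ$ gives $F_W=\tau(\log W)$.

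Next,
$$
W=B(1+\mu^mB^{-1}A^{-1})(1+\mu^mA^{-1})^{-1},\qquad (BA+\mu^m)^{-1}=(A+\mu^m)^{-1}W^{-1}.
$$
Arguing as in Proposition 3.2, we find that $\zeta(BA,s)$ is regular at $0$ and that
$$
\zeta'(BA,0)-\zeta'(A,0)=l_0(\tau(\log W)). \tag{5.2}
$$
The family $\log W-L(1-\alpha)$ belongs to $\mathcal B^0$ and vanishes at $\mu=0$. Theorem 2.2 and $\tau(L)=0$ therefore give
$$
l_0(\tau(\log W))=\varrho\bigl(\log W-L(1-\alpha)\bigr)-l_0(\tau(L\alpha)). \tag{5.3}
$$

Finally, for $n/m<\operatorname{Re}s<(n+1)/m$, the resolvent formula for complex powers reads
$$
\operatorname{Tr}(LA^{-s})=\frac{m\sin\pi s}{\pi}\int_0^\infty\mu^{-ms-1}\tau(L\alpha)(\mu)\,d\mu .
$$
The function $\tau(L\alpha)=-\tau(L(1-\alpha))$ has an expansion. As in Proposition 3.1, the constant Laurent coefficient at $s=0$ is $l_0(\tau(L\alpha))$. So this number equals $C_0(L,A)$, and (5.2)–(5.3) give (5.1). ∎

When $A$ is a differential realization of even order, [G4, Th. 1.3] splits $C_0(\log B,A)$ into finite-part integrals and residues. Then (5.1) gives the local and global parts of $\log\det(BA)-\log\det A$ completely.

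## 6. Consequences

We first remove the assumption of a spectral cut. Let $A$ be any invertible realization of an elliptic system with a normal boundary condition. Then $A^*A$ and $AA^*$ are positive admissible realizations, with nonnegative models $a^*a$ and $aa^*$ [G1, Sects. 1.6–1.7]. Put
$$
\det|A|=(\det A^*A)^{1/2}.
$$

**Corollary 6.1.** *For any two such realizations,*
$$
\log\det|A_1A_2|-\log\det|A_1|-\log\det|A_2|=\tfrac12\mathcal M(A_1^*A_1,\,A_2A_2^*).
$$
*The right-hand side is given by the local formula (0.2).*

*Proof.* Cyclic permutation of the bounded inverses shows that $(A_1A_2)^*(A_1A_2)$ and $(A_1^*A_1)(A_2A_2^*)$ have the same eigenvalues. The same holds for $A_2^*A_2$ and $A_2A_2^*$. Apply Theorem 1.2. ∎

**Corollary 6.2.** *In Theorem 1.2, suppose that $n$ is odd and that the interior operators are differential of even orders. Then the residue in (1.8) is an integral over $X'$ alone.*

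*Proof.* The term of degree $-j$ in the interior symbol of each Cayley transform has parity $(-1)^j$ in $\xi$. This property is preserved by composition and by the parametrix construction. So the term of degree $-n$ in (1.4) is odd in $\xi$, and the first integral in (1.3) vanishes. ∎

For $X'=\emptyset$ we recover the multiplicativity in odd dimensions proved in [KV]. We now calculate the boundary term in a basic case, and find that it does not vanish.

Let $X$ be Riemannian with exterior unit normal $\nu$. Let $P=-\Delta+V$ act on functions, with $V$ smooth and real. Let $A_D$ be the Dirichlet realization, and let $A_S$ be the realization with boundary condition $\partial_\nu u+Su=0$, where $S$ is smooth and real. Assume $A_S>0$; then $A_D>0$ as well.

**Theorem 6.3.** $1^\circ$ *If $n=2$ and $\kappa$ is the geodesic curvature of $X'$, normalized to be $1$ for the unit disk, then*
$$
\mathcal M(A_D,A_S)=\frac1{2\pi}\int_{X'}\Bigl(\bigl(\sqrt2\,\log(1+\sqrt2)-1\bigr)\kappa-S\Bigr)\,ds. \tag{6.1}
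$$

$2^\circ$ *Let $n\ge2$, $S=0$ and $V>0$. Suppose that near $X'$ the metric is a product and $V$ is independent of the normal variable. With $P'=-\Delta_{X'}+V$,*
$$
\mathcal M(A_D,A_S)=\tfrac12\log2\cdot\zeta(P',0). \tag{6.2}
$$
*For $n=3$ this equals* $\frac12\log 2\,\bigl(\frac16\chi(X')-\frac1{4\pi}\int_{X'}V\bigr)$.

*Proof.* We reduce to the boundary, as in [Fo], [BFK1]. Write $A=A_D$. Let $K$ be the Poisson operator for $P$, and let $\Lambda(z)$ be the Dirichlet-to-Neumann operator for $P+z$. Put $R=(\Lambda(0)+S)^{-1}$. Green's formula gives the standard identities
$$
A_S^{-1}=A^{-1}+KRK^*,\qquad \Lambda(z)=\Lambda(0)+zK^*A(A+z)^{-1}K. \tag{6.3}
$$
With $h_1=\mu^2A(A+\mu^2)^{-1}$ and $h_2=\mu^4A(A^2+\mu^4)^{-1}$, it follows that
$$
\begin{aligned}
1+\mu^2A_S^{-1}&=(1+\mu^2A^{-1})(1+h_1KRK^*),\\
1+\mu^4A^{-1}A_S^{-1}&=(1+\mu^4A^{-2})(1+h_2KRK^*).
\end{aligned} \tag{6.4}
$$
Also by (6.3),
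$$
1+K^*h_jKR=(\Lambda_j+S)R,\qquad \Lambda_1=\Lambda(\mu^2),\quad \Lambda_2=\tfrac12\bigl(\Lambda(i\mu^2)+\Lambda(-i\mu^2)\bigr).
$$
The $\Lambda_j$ are parameter-elliptic $\psi$do's of order $1$ on $X'$, and $\Lambda_j+S\ge\Lambda(0)+S>0$.

We use Section 2 on $X'$, keeping the Taylor degree $n$. Moving the constant factor $K^*$ around the trace in (2.6) gives
$$
F_{1+h_jKRK^*}=F_{(\Lambda_j+S)R}.
$$
Since $\zeta'(A^2,0)=2\zeta'(A,0)$, Proposition 3.1 and (6.4) yield
$$
\mathcal M(A_D,A_S)=-l_0(F_\Phi),\qquad \Phi=(\Lambda_2+S)(\Lambda_1+S)^{-1}. \tag{6.5}
$$
Here $\Phi(0)=1$. The segment from $1$ to $\Phi$ is parameter-elliptic and pointwise invertible, because convex combinations of $\Lambda_1+S$ and $\Lambda_2+S$ are positive and have positive principal symbols. By Proposition 2.4,
$$
l_0(F_\Phi)=\varrho_{X'}(\log\Phi),
$$
where $\varrho_{X'}$ is the parametric residue on the closed manifold $X'$.

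$1^\circ$. Use arclength on $X'$, with covariable $\xi$, and the inward distance $y$. To the first two orders, a decaying solution satisfies $\partial_yu=-\lambda u$, where
$$
\lambda^2-\partial_y\lambda+\kappa\lambda=(1+2\kappa y)\xi^2+z .
$$
Solving at $y=0$, we find that the symbol of $\Lambda(z)$ is
$$
(\xi^2+z)^{1/2}-\frac\kappa2\,\frac{z}{\xi^2+z}+\text{terms of order}\le-1.
$$
The principal term is independent of the base variable. The symbol term of degree $-1$ in $\log\Phi$ is therefore obtained by expanding the scalar logarithm. At $\mu=1$, with $k(\xi)=(\xi^2+i)^{1/2}$, it equals
$$
\frac{S-\frac\kappa2(1+\xi^4)^{-1}}{\operatorname{Re}k(\xi)}-\frac{S-\frac\kappa2(1+\xi^2)^{-1}}{(1+\xi^2)^{1/2}}.
$$
By Lemma A.1, its integral over $\mathbb R$ is $S-(\sqrt2\log(1+\sqrt2)-1)\kappa$. This proves (6.1).

$2^\circ$. Here $\Lambda(z)$ has the same symbol as $(P'+z)^{1/2}$. So $\log\Phi$ can be replaced by $g(P'/\mu^2)$, where
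$$
g(x)=\log\frac{\operatorname{Re}(x+i)^{1/2}}{(x+1)^{1/2}},\qquad g(0)=-\tfrac12\log2 . \tag{6.6}
$$
Let $\gamma(\mu)$ be $g(\mu^{-2})$ minus its Taylor polynomial of degree $n$ at $\mu=0$. For $n/2<\operatorname{Re}s<(n+1)/2$, scaling gives
$$
\int_0^\infty\mu^{-2s-1}\tau\bigl(g(P'/\mu^2)\bigr)\,d\mu=\zeta(P',s)\int_0^\infty\mu^{-2s-1}\gamma(\mu)\,d\mu .
$$
The continuation of the last integral has polar part $g(0)/(2s)$ at $s=0$. Comparing polar parts and using Theorem 2.2, we get
$$
\varrho_{X'}(\log\Phi)=g(0)\,\zeta(P',0).
$$
This proves (6.2). For $n=3$, insert the constant heat coefficient of $P'$. ∎

We end with two examples showing that the restrictions in the theorems are needed. Both use the fact that the integral of a local density doubles on passing to a double covering.

**Example 6.4.** *The phase in Theorem 1.3 is not local.* On $\mathbb R/2\pi\mathbb Z$, take
$$
A_1=A_2=\frac d{dy}+i\theta,\qquad 0<\theta<\tfrac12,\qquad \omega=-1 .
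$$
In terms of the Hurwitz zeta function $\zeta_H$,
$$
\begin{aligned}
\zeta(A_1,s)&=e^{-i\pi s/2}\zeta_H(s,\theta)+e^{i\pi s/2}\zeta_H(s,1-\theta),\\
\zeta(-A_1^2,s)&=\zeta_H(2s,\theta)+\zeta_H(2s,1-\theta).
\end{aligned}
$$
Since $\zeta_H(0,\theta)=\frac12-\theta$, we get $\exp\mathcal M_\omega=-e^{2\pi i\theta}$. On the double covering the value is $-e^{4\pi i\theta}$, which is not the square of the original value.

**Example 6.5.** *For spectral boundary conditions, even the anomaly of positive operators is not local.* Let $X=[0,1]\times\mathbb R/2\pi\mathbb Z$, and let
$$
P=-\partial_x^2+D^2,\qquad D=-i\partial_y+\theta,\qquad 0<\theta<\tfrac12 .
$$
Let $A_1$ be the Dirichlet realization. Let $A_2$ have the Neumann condition on the positive spectral subspace of $D$, and the Dirichlet condition on the negative one. This is a spectral boundary condition of the kind studied in [G2], and it is not admissible in our sense.

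The eigenvalues of $A_2$ are those of $A_1$ together with the numbers $(j+\theta)^2$, $j\ge0$. So $F_{1+\mu^2A_2^{-1}}$ has an expansion. The reduction (6.3)–(6.5) applies on the positive subspace. There, $\Lambda(z)$ has the eigenvalues
$$
k_j\tanh(k_j/2)\quad\text{and}\quad k_j\coth(k_j/2),\qquad k_j=((j+\theta)^2+z)^{1/2},\quad j\ge0 .
$$
The operator $\Phi-1$ is trace class. Up to a polynomial without constant term, we therefore have, with $g$ from (6.6),
$$
F_\Phi(\mu)=2\sum_{j\ge0}g\bigl((j+\theta)^2/\mu^2\bigr)+O(e^{-c\mu}).
$$
By the Euler–Maclaurin formula this has an expansion, with constant term $2(\frac12-\theta)g(0)$. Thus
$$
\mathcal M(A_1,A_2)=\bigl(\tfrac12-\theta\bigr)\log2=\tfrac12\,\eta(D)\log2,
$$
where $\eta(D)=1-2\theta$ is the eta invariant of $D$. On the double covering the value is $(\frac12-2\theta)\log2$, which is not twice the original value.

## Appendix

**Lemma A.1.** *With $k(\xi)=(\xi^2+i)^{1/2}$, one has*
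$$
\int_{\mathbb R}\Bigl(\frac1{\operatorname{Re}k}-\frac1{(1+\xi^2)^{1/2}}\Bigr)d\xi=1, \tag{A.1}
$$
$$
\int_{\mathbb R}\Bigl(\frac1{(1+\xi^4)\operatorname{Re}k}-\frac1{(1+\xi^2)^{3/2}}\Bigr)d\xi=2\sqrt2\,\log(1+\sqrt2)-2. \tag{A.2}
$$

*Proof.* Since $\operatorname{Im}k^2=1$, we have $1/\operatorname{Re}k=2\operatorname{Im}k$. For $r\to\infty$,
$$
\int_{-r}^r k\,d\xi=r^2+\frac i2+i\log(2r)+\frac\pi4+o(1),\qquad
\int_{-r}^r\frac{d\xi}{(1+\xi^2)^{1/2}}=2\log(2r)+o(1).
$$
This proves (A.1).

For (A.2), substitute $v=2(\operatorname{Im}k)^2=(1+\xi^4)^{1/2}-\xi^2$, so that $\xi^2=(1-v^2)/(2v)$. Then substitute $w=(1-v^2)^{1/2}$. This gives
$$
\int_{\mathbb R}\frac{2\operatorname{Im}k}{1+\xi^4}\,d\xi
=4\int_0^1\frac{v\,dv}{(1+v^2)(1-v^2)^{1/2}}
=4\int_0^1\frac{dw}{2-w^2}=2\sqrt2\,\log(1+\sqrt2).
$$
Finally, $\int_{\mathbb R}(1+\xi^2)^{-3/2}\,d\xi=2$. ∎
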